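\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newcommand{\bbN}{\mathbb N}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\fc}{\mathfrak c}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Ultrapowers isomorphic to dual spaces]{Ultrapowers of Banach spaces isomorphic to dual spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
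The Continuum Hypothesis holds if and only if some separable Banach space has a nonreflexive ultrapower over $\bbN$ that is isomorphic to a dual space. This is a case of a criterion that covers every countably incomplete ultrafilter and every density character. We also answer a question of Gonz\'alez and Kania on Grothendieck ultrapowers.
\end{abstract}

\maketitle

Let $\cU$ be a countably incomplete ultrafilter. The ultrapower $X^\cU$ of a Banach space $X$ is reflexive exactly when $X$ is superreflexive (\cite{HM74}, \cite[Proposition~6.4]{Hei}). Only in this case is the canonical embedding of $(X^*)^\cU$ into $(X^\cU)^*$ surjective (\cite[Proposition~7.1]{Hei}). This leaves the question whether a nonreflexive ultrapower can be a dual space for some less canonical reason.

Henson and Moore proved that an infinite-dimensional ultraproduct is never injective (\cite{HM83}, see also \cite{ACCGM}). Since dual $\mathcal L_\infty$-spaces are injective, the answer for $\mathcal L_\infty$-spaces is negative. A negative answer in general was announced, under the Continuum Hypothesis, in \cite[\S 4]{Wil}. It is derived there from the assertion that every nonreflexive ultrapower is isometric to $C(\beta\bbN\setminus\bbN)$, which is false because ultrapowers of $\ell_1$ do not contain $c_0$. We settle the question for dual spaces up to isomorphism. For separable spaces the answer is independent of ZFC.

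\begin{thm}\label{T.CH}
For every nonprincipal ultrafilter $\cU$ on $\bbN$ the following are equivalent.
\begin{enumerate}
\item\label{CH.1} The Continuum Hypothesis holds.
\item\label{CH.2} The space $\ell_1^\cU$ is isomorphic to a dual space.
\item\label{CH.3} The ultrapower $T^\cU$ of the Tsirelson space is isomorphic to a dual space.
\item\label{CH.4} There is a separable Banach space $X$, not superreflexive, such that $X^\cU$ is isomorphic to a dual space.
\end{enumerate}
\end{thm}

More generally, Theorem~\ref{T.criterion} determines all pairs $(\cU,\theta)$ for which some space of density character at most $\theta$ has a nonreflexive $\cU$-ultrapower isomorphic to a dual space. It implies that nonseparable examples exist in ZFC. The main step is Theorem~\ref{T.spreading}, by which an ultraproduct complemented in its bidual is either reflexive or contains $\ell_1$. This connects the question with the work of Haydon (\cite{Hay}) and Argyros (\cite{Arg}) on nonseparable $L_1$-subspaces of dual spaces.

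Another weakening of reflexivity is the Grothendieck property. Gonz\'alez and Kania asked whether a reflexive space can have an ultrapower that is Grothendieck but not reflexive (\cite[Problem~30]{GK}). A short separate argument shows that it can.

\begin{thm}\label{T.Groth}
Let $1<p<\infty$ and let $X$ be the reflexive space $(\bigoplus_n\ell_\infty^n)_{\ell_p}$. Then $X^\cU$ is a nonreflexive Grothendieck space for every countably incomplete ultrafilter $\cU$.
\end{thm}

\section{Preliminaries}

We refer to \cite{AK} for Banach spaces, to \cite{Hei} for ultraproducts, and to \cite{BBHU} for saturation. Scalars are real, and $X\simeq Y$ means that $X$ and $Y$ are isomorphic. We write $\fc=2^{\aleph_0}$, and CH is the assertion $\fc=\aleph_1$.

Throughout, $\cU$ is a countably incomplete ultrafilter on a set $I$. We fix numbers $\varepsilon_i>0$, for $i\in I$, such that $\lim_{i\to\cU}\varepsilon_i=0$.

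\subsection{Ultraproducts}
The ultraproduct $\prod_\cU X_i$ of Banach spaces is the quotient of their $\ell_\infty$-sum by the subspace of all $(x_i)$ with $\lim_{i\to\cU}\|x_i\|=0$. The ultraproduct of sets $D_i$ is denoted $\prod D_i/\cU$.

Suppose that $D_i\subseteq X_i$ and that every vector of norm at most $1/\varepsilon_i$ in $X_i$ is within $\varepsilon_i$ of a point of $D_i$. Approximating representing families coordinatewise, we obtain
\begin{equation}\label{eq.size}
\textstyle |\prod_\cU X_i|\leq|\prod D_i/\cU|.
\end{equation}
In particular, $|X^\cU|\leq|\theta^I/\cU|$ if $X$ has density character at most $\theta$.

\begin{definition}
Let $\Spec(\cU)$ be the set of all infinite cardinals of the form $|\prod F_i/\cU|$, where the sets $F_i$ are finite.
\end{definition}

If $\lim_{i\to\cU}n_i=\infty$, then $t\mapsto(\lfloor tn_i\rfloor)_i$ is an injection of $[0,1)$ into $\prod\{0,\dots,n_i-1\}/\cU$. Hence $\Spec(\cU)$ is nonempty and
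\begin{equation}\label{eq.spec}
\fc\leq\kappa\leq|\bbN^I/\cU|\leq 2^{|I|}\qquad\text{for all }\kappa\in\Spec(\cU).
\end{equation}
If $I=\bbN$, it follows that $\Spec(\cU)=\{\fc\}$ and $|\bbN^I/\cU|=\fc$.

Saturation will be used in the following form. Fix a nonprincipal ultrafilter $\cV$ on $\bbN$.

\begin{lemma}\label{L.saturation}
Let $Y=\prod_\cU X_i$, let $E\subseteq Y$ be a separable subspace, and let $L$ be a countable set. Suppose that $(x_{t,j})_{j\in\bbN}$ is a bounded sequence in $Y$ for every $t\in L$. Then there are $x_t\in Y$, for $t\in L$, such that
\begin{equation}\label{eq.type}
\textstyle\|e+\sum_tc_tx_t\|=\lim_{j\to\cV}\|e+\sum_tc_tx_{t,j}\|
\end{equation}
for all $e\in E$ and all finitely supported families of scalars $(c_t)$.

Moreover, for every sequence $(f_j)$ of functionals on $Y$ of norm at most $C$ there is $f\in Y^*$ of norm at most $C$ such that $f(e)=\lim_{j\to\cV}f_j(e)$ for $e\in E$ and $f(x_t)=\lim_{j\to\cV}f_j(x_{t,j})$ for $t\in L$.
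\end{lemma}

\begin{proof}
It suffices to arrange \eqref{eq.type} for rational scalars and for $e$ in a countable dense subset of $E$. Any finitely many of these conditions are satisfied, up to any given error, by $(x_{t,j})_{t\in L}$ for a suitable $j$. Since $Y$ is $\aleph_1$-saturated (\cite[Proposition~7.6]{BBHU}), they can all be satisfied exactly.

By \eqref{eq.type}, the formula $e+\sum_tc_tx_t\mapsto\lim_{j\to\cV}f_j(e+\sum_tc_tx_{t,j})$ defines a functional of norm at most $C$ on a subspace of $Y$. Let $f$ be a Hahn--Banach extension of it.
\end{proof}

\subsection{AL-spaces}
An \emph{AL-space} is a Banach lattice whose norm is additive on the positive cone. Ultraproducts of AL-spaces are AL-spaces. So is $C(K)^*$ for a compact Hausdorff space $K$, and its principal bands are the spaces $L_1(\nu)$ for finite positive Radon measures $\nu$.

We write $L_1(2^\kappa)$ for the $L_1$-space of the Haar measure on $\{-1,1\}^\kappa$, and $r_\xi$, for $\xi<\kappa$, for the coordinate functions. The following facts can be found in \cite{Lac}. The first is Kakutani's theorem and the second is Maharam's.
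\begin{enumerate}[label=(L.\arabic*)]
\item\label{L1} An AL-space is the $\ell_1$-sum of a family of its principal bands. Each of them is lattice isometric to $L_1(\mu)$ for a finite measure $\mu$.
\item\label{L2} If $\mu$ is finite, then $L_1(\mu)$ is lattice isometric to a countable $\ell_1$-sum of spaces $L_1(2^\kappa)$, where each $\kappa$ is zero or infinite. For infinite $\kappa$, the density character of $L_1(2^\kappa)$ is $\kappa$.
\item\label{L3} Every closed sublattice of an AL-space is complemented.
\end{enumerate}

\begin{definition}
Let $\lambda$ be a cardinal and let $S$ be a nonempty set of infinite cardinals, none greater than $\lambda$. Then $W(S,\lambda)$ denotes the $\ell_1$-sum that has $\lambda$ summands equal to $L_1(2^\kappa)$ for each $\kappa\in S$.
\end{definition}

The following lemma is a routine use of Pe\l czy\'nski's decomposition method. Rosenthal identified duals of $L_\infty$-spaces in a similar way in \cite{Ros}.

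\begin{lemma}\label{L.decomposition}
An AL-space $Y$ is isomorphic to $W(S,\lambda)$ if it satisfies the following conditions.
\begin{enumerate}
\item\label{D.1} It is the $\ell_1$-sum of at most $\lambda$ principal bands, and the density character of each of them is at most some element of $S$.
\item\label{D.2} It has a closed sublattice isomorphic to $W(S,\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W=W(S,\lambda)$. By \eqref{D.1} and \ref{L2}, $Y$ is isometric to a closed sublattice of $W$. By \eqref{D.2} and \ref{L3}, each of $Y$ and $W$ is therefore isomorphic to a complemented subspace of the other. Since $W\simeq\ell_1(W)$, the decomposition method (\cite[Theorem~2.2.3]{AK}) gives $Y\simeq W$.
\end{proof}

\section{Ultraproducts complemented in their biduals}

A space isomorphic to a dual space is complemented in its bidual. In this section we show that for ultraproducts this weaker property is already restrictive. No assumptions on cardinalities are needed.

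A sequence $(a_n)$ is \emph{spreading} if $\|\sum_{i<k}c_ia_{n_i}\|=\|\sum_{i<k}c_ia_i\|$ for all scalars $c_i$ and all $n_0<\dots<n_{k-1}$. A family $(x_t)$ indexed by a linearly ordered set is a \emph{copy} of this sequence if $\|\sum_{i<k}c_ix_{t_i}\|=\|\sum_{i<k}c_ia_i\|$ whenever $t_0<\dots<t_{k-1}$.

\begin{theorem}\label{T.spreading}
Suppose that $Y=\prod_\cU X_i$ is complemented in $Y^{**}$. Then every spreading sequence in $Y$ either converges weakly or is equivalent to the unit vector basis of $\ell_1$. In addition, $Y$ is either reflexive or contains an isomorphic copy of $\ell_1$.
\end{theorem}

Call a family $(x_t)_{t\in L}$ indexed by a linearly ordered set \emph{triangular} if there is a bounded family of functionals $(f_s)_{s\in L}$ such that
\begin{equation}\label{eq.triangular}
f_s(x_t)\geq1\ \text{ for }s\leq t,\qquad f_s(x_t)\leq0\ \text{ for }t<s.
\end{equation}
The next lemma is a standard variant of James's criterion for reflexivity.

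\begin{lemma}\label{L.triangular}
A weakly Cauchy sequence that does not converge weakly has a triangular subsequence. A triangular sequence does not converge weakly.
\end{lemma}

\begin{proof}
Let $a\in Y^{**}\setminus Y$ be the weak$^*$ limit of a sequence $(a_n)$ in $Y$, and let $d=\dist(a,Y)>0$. Given $n_0<\dots<n_{k-1}$, let $E$ be the span of the corresponding vectors. The restriction of $a$ to $E^\perp$ has norm $\dist(a,E)\geq d$. We can therefore choose $f_k\in E^\perp$ with $\|f_k\|\leq2/d$ and $a(f_k)>1$. Choose $n_k$, larger than its predecessors, so that $f_k(a_n)\geq1$ for all $n\geq n_k$. Then $(a_{n_k})$ is triangular.

Now suppose that a sequence $(x_t)_{t\in\bbN}$ satisfies \eqref{eq.triangular} and converges weakly to $x$. Then $f_s(x)\geq1$ for all $s$. On the other hand, $x$ is a norm limit of convex combinations of the $x_t$, and so $\limsup_sf_s(x)\leq0$.
\end{proof}

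\begin{proof}[Proof of Theorem~\ref{T.spreading}]
Let $P\colon Y^{**}\to Y$ be a bounded projection. Suppose that $(a_n)$ is a spreading sequence in $Y$ for which both alternatives fail. It is isometrically equivalent to each of its subsequences, and by Rosenthal's $\ell_1$ theorem it is therefore weakly Cauchy. The same is then true of every sequence taken, in increasing order, from a copy of $(a_n)$. Limits of such sequences will be taken in the weak$^*$ topology of $Y^{**}$.

By Lemma~\ref{L.triangular} we may assume that $(a_n)$ is triangular, as witnessed by functionals $g_n$ of norm at most $C$. Fix $\varepsilon>0$ such that $C\|P\|\varepsilon<1/2$. The sequence $(a_{2i+1}-a_{2i})$ is weakly null. By Mazur's theorem there are $m\geq1$ and weights $w_i\geq0$, for $i<m$, with sum $1$ such that
\[
\textstyle\|\sum_{i<m}w_i(a_{2i+1}-a_{2i})\|\leq\varepsilon.
\]

\begin{claim}\label{C.small}
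Suppose that $(b_{i,j})_{i<m,\,j\in\bbN}$, ordered lexicographically, is a copy of $(a_n)$ in $Y$. Let $y_i=P(\lim_jb_{i,j})$. Then every $f\in Y^*$ of norm at most $C$ satisfies
\[
\textstyle|f(\sum_{i<m}w_i(y_i-b_{i,0}))|<1/2.
\]
\end{claim}

\begin{proof}
For $j\geq1$ we have $\|\sum_{i<m}w_i(b_{i,j}-b_{i,0})\|\leq\varepsilon$. Passing to the weak$^*$ limit and applying $P$ gives $\|\sum_{i<m}w_i(y_i-b_{i,0})\|\leq\|P\|\varepsilon$.
\end{proof}

We will construct a counterexample to Claim~\ref{C.small}, one row at a time. By recursion on $k\leq m$ we find vectors $b_{i,j}\in Y$, for $i<k$ and $j\in\bbN$, together with auxiliary families $(x_t)_{t\in\bbQ}$ in $Y$ and $(f_s)_{s\in\bbQ}$ in $Y^*$. The auxiliary families are replaced at each step. With $y_i=P(\lim_jb_{i,j})$, the requirements are as follows.
\begin{enumerate}[label=(R.\arabic*)]
\item\label{R1} The vectors $b_{i,j}$ in the lexicographic order, followed by the vectors $x_t$ in the order of $\bbQ$, form a copy of $(a_n)$.
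\item\label{R2} We have $\|f_s\|\leq C$ for all $s$, and \eqref{eq.triangular} holds.
\item\label{R3} We have $f_s(b_{i,0})\leq0$ and $f_s(y_i)\geq1/2$ for all $i<k$ and $s\in\bbQ$.
\end{enumerate}

For $k=0$, enumerate $\bbQ$ and choose maps $\varphi_j\colon\bbQ\to\bbN$ such that $\varphi_j$ is strictly increasing on the set of the first $j$ rationals. Apply Lemma~\ref{L.saturation} to the vectors $a_{\varphi_j(t)}$ and, for each $s$, to the functionals $g_{\varphi_j(s)}$.

Suppose that the objects have been found for some $k<m$. For $r\in\bbR$ let
\[
z_r=P(\lim_jx_{t_j}),
\]
where $(t_j)$ is a strictly increasing sequence of rationals converging to $r$. Any two such sequences are subsequences of a third one, and so $z_r$ depends only on $r$.

\begin{claim}\label{C.finite}
For every $s\in\bbQ$ the set $B_s=\{r>s\mid f_s(z_r)<1/2\}$ has fewer than $m$ elements.
\end{claim}

\begin{proof}
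Suppose that $r_0<\dots<r_{m-1}$ belong to $B_s$, and put $r_{-1}=s$. For $i<m$ choose rationals $t_{i,j}\in(r_{i-1},r_i)$ strictly increasing to $r_i$. Then $(x_{t_{i,j}})$, ordered lexicographically, is a copy of $(a_n)$. By \ref{R2} we have $f_s(x_{t_{i,0}}-z_{r_i})>1/2$ for all $i<m$. This contradicts Claim~\ref{C.small}.
\end{proof}

Since $\bbR$ is uncountable, we can fix $r\notin\bigcup_{s\in\bbQ}B_s$. Then
\begin{equation}\label{eq.goodcut}
f_s(z_r)\geq1/2\qquad\text{for every rational }s<r.
\end{equation}
Choose rationals $t_j$ strictly increasing to $r$ and let $b_{k,j}=x_{t_j}$, so that $y_k=z_r$. Choose strictly increasing maps $\psi_j\colon\bbQ\to\bbQ\cap(t_j,r)$. Let $E$ be the span of all $b_{i,j}$ and $y_i$ with $i\leq k$. Apply Lemma~\ref{L.saturation} to $E$, to the vectors $x_{\psi_j(t)}$ and, for each $s$, to the functionals $f_{\psi_j(s)}$. We take the resulting $x'_t$ and $f'_s$ as the new auxiliary families.

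Any finitely many of the vectors $b_{i,l}$ with $i\leq k$ precede all $x_{\psi_j(t)}$ in the old copy once $j$ is large enough. Thus \eqref{eq.type} implies \ref{R1}. Requirement \ref{R2}, and requirement \ref{R3} for $i<k$, pass to the limit. Finally, $t_0<\psi_j(s)<r$ for all $j$ and $s$. Hence $f_{\psi_j(s)}(b_{k,0})\leq0$ by \eqref{eq.triangular} and $f_{\psi_j(s)}(y_k)\geq1/2$ by \eqref{eq.goodcut}. This gives \ref{R3} for $i=k$ and completes the recursion.

For $k=m$, \ref{R3} implies $f_0(\sum_{i<m}w_i(y_i-b_{i,0}))\geq1/2$. This contradicts Claim~\ref{C.small} and proves the first assertion.

For the second assertion, suppose that $Y$ is not reflexive and does not contain $\ell_1$. By the Eberlein--\v Smulian theorem, Rosenthal's theorem, and Lemma~\ref{L.triangular}, $Y$ contains a bounded triangular sequence $(u_n)$. Let $(h_n)$ be the witnessing functionals. By \cite{BS}, after passing to a subsequence we may assume that for all scalars $c_0,\dots,c_{k-1}$ the norms $\|\sum_{i<k}c_iu_{n_i}\|$ converge as $n_0<\dots<n_{k-1}$ tend to infinity. Apply Lemma~\ref{L.saturation}, with $L=\bbN$, to the vectors $u_{t+j}$ and the functionals $h_{s+j}$. The result is a sequence in $Y$ that is both spreading and triangular. It does not converge weakly, and by the first assertion it is equivalent to the basis of $\ell_1$. This is a contradiction.
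\end{proof}

A space of nontrivial type need not be reflexive (\cite{Jam}), but its ultrapowers do not contain $\ell_1$. For such spaces the question is therefore settled in ZFC.

\begin{corollary}\label{C.type}
If $X$ has nontrivial type, then $X^\cU$ is complemented in its bidual if and only if $X$ is superreflexive. \qed
\end{corollary}

\section{The criterion for arbitrary ultrafilters}

\begin{theorem}\label{T.criterion}
Let $\cU$ be a countably incomplete ultrafilter on $I$, let $\theta$ be an infinite cardinal, and let $\lambda=|\theta^I/\cU|$. The following are equivalent.
\begin{enumerate}
\item\label{Cr.1} There is a Banach space $X$ of density character at most $\theta$ such that $X^\cU$ is nonreflexive and isomorphic to a dual space.
\item\label{Cr.2} The space $\ell_1(\theta)^\cU$ is isomorphic to a dual space.
\item\label{Cr.3} Every $\kappa\in\Spec(\cU)$ satisfies $\kappa=\aleph_1$ or $2^\kappa\leq\lambda$.
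\end{enumerate}
\end{theorem}

The proof is given after four lemmas. The first two identify $\ell_1(\theta)^\cU$ up to isomorphism. The use of Maharam's theorem to describe such spaces goes back to the study of nonstandard hulls (see \cite{Hen} and \cite{HM83}).

\begin{lemma}\label{L.embedding}
If the sets $F_i$ are finite and $\kappa=|\prod F_i/\cU|$ is infinite, then $L_1(2^\kappa)$ is lattice isometric to a closed sublattice of $\prod_\cU L_1(\{-1,1\}^{F_i})$.
\end{lemma}

\begin{proof}
Identify $\kappa$ with $\prod F_i/\cU$, and fix a representative $(\xi(i))_i$ of each $\xi<\kappa$. If $\xi_1,\dots,\xi_n$ are distinct, then so are $\xi_1(i),\dots,\xi_n(i)$ for $\cU$-many~$i$. Hence
\[
g(r_{\xi_1},\dots,r_{\xi_n})\mapsto\big(g(r_{\xi_1(i)},\dots,r_{\xi_n(i)})\big)_i
\]
is a well-defined linear lattice isometry on the functions that depend on finitely many coordinates. These are dense in $L_1(2^\kappa)$.
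\end{proof}

Note that $L_1(\{-1,1\}^F)$ is lattice isometric to $\ell_1^n$ for $n=2^{|F|}$.

\begin{lemma}\label{L.ell1}
If $\theta$ is infinite and $\lambda=|\theta^I/\cU|$, then $\ell_1(\theta)^\cU\simeq W(\Spec(\cU),\lambda)$.
\end{lemma}

\begin{proof}
We verify the conditions of Lemma~\ref{L.decomposition}. Every $y\in\ell_1(\theta)^\cU$ has a representative $(y_i)$ such that $y_i$ is supported by a nonempty finite set $G_i$. Thus $y$ belongs to the band $\prod_\cU\ell_1(G_i)$. For this band the sets $D_i$ in \eqref{eq.size} can be chosen finite, and so its cardinality is at most some element of $\Spec(\cU)$. Also $|\ell_1(\theta)^\cU|\leq\lambda$. Condition \eqref{D.1} now follows from \ref{L1}.

Identify $\ell_1(\theta)$ with $\ell_1(\theta\times\bbN)$. Each $h\in\theta^I$ determines the sublattice $\prod_\cU\ell_1(\{h(i)\}\times\bbN)$, which is a copy of $\ell_1^\cU$. Functions that differ modulo $\cU$ determine disjoint sublattices. By Lemma~\ref{L.embedding}, each of these $\lambda$ sublattices contains $L_1(2^\kappa)$ as a sublattice, for any prescribed $\kappa\in\Spec(\cU)$. By \eqref{eq.spec} we have $|\Spec(\cU)|\leq\lambda$. Since disjoint sublattices of an AL-space span their $\ell_1$-sum, condition \eqref{D.2} follows.
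\end{proof}

The other two lemmas are known, and they explain the special role of $\aleph_1$. We include proofs of the forms that we need. The first is a consequence of Argyros's solution of Pe\l czy\'nski's conjecture for cardinals above $\aleph_1$ (\cite{Arg}).

\begin{lemma}\label{L.Argyros}
If $\kappa\geq\aleph_2$ and $L_1(2^\kappa)$ embeds isomorphically into $Z^*$, then $|Z^*|\geq2^\kappa$.
\end{lemma}

\begin{proof}
Let $J$ be the embedding. For $\xi<\kappa$ choose $z_\xi\in Z$ with $(Jr_\xi)(z_\xi)=1$. There is $g_\xi\in L_\infty(2^\kappa)$ such that $(Jh)(z_\xi)=\int hg_\xi$ for all $h$, and it depends only on the coordinates in a countable set $S_\xi\subseteq\kappa$. Since $\kappa\geq\aleph_2$, Hajnal's free set theorem (\cite{Haj}) provides $A\subseteq\kappa$ of cardinality $\kappa$ such that $\eta\notin S_\xi$ for all distinct $\xi,\eta\in A$.

For $\sigma\in\{-1,1\}^A$ and finite $F\subseteq A$, the Riesz product
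\[
\textstyle p_{\sigma,F}=\prod_{\eta\in F}(1+\sigma_\eta r_\eta)
\]
has norm $1$. If $\xi\in F$, then integrating out the coordinates in $F\setminus\{\xi\}$ gives
\[
\textstyle(Jp_{\sigma,F})(z_\xi)=\int(1+\sigma_\xi r_\xi)g_\xi=\int g_\xi+\sigma_\xi.
\]
Let $y_\sigma$ be a weak$^*$ cluster point of the bounded net $(Jp_{\sigma,F})_F$. Then $y_\sigma(z_\xi)=\int g_\xi+\sigma_\xi$ for all $\xi\in A$, and so $\sigma\mapsto y_\sigma$ is injective.
\end{proof}

Under CH the conclusion fails for $\kappa=\aleph_1$, by a construction of Haydon (\cite{Hay}, see also \cite{Kun}).

\begin{lemma}\label{L.Haydon}
Assume CH. There is a closed set $K\subseteq\{0,1\}^{\omega_1}$ such that $|C(K)^*|=\aleph_1$ and $C(K)^*$ has a closed sublattice isometric to $L_1(2^{\aleph_1})$.
\end{lemma}

\begin{proof}
We construct closed sets $K_\beta\subseteq\{0,1\}^\beta$ and Radon probability measures $\mu_\beta$ on $K_\beta$, for $\beta\leq\omega_1$, so that the restriction maps $K_\beta\to K_\alpha$ are surjective and measure-preserving. The space $K_0$ is a point, and at limit stages we take inverse limits. As soon as $K_\alpha$ and $\mu_\alpha$ are defined for a countable $\alpha$, we use CH to list all $\mu_\alpha$-null Borel subsets of the metrizable space $K_\alpha$ as $N_{\alpha,\eta}$, for $\eta<\omega_1$.

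Given $K_\beta$ and $\mu_\beta$ for a countable $\beta$, inner regularity provides a closed set $F_\beta\subseteq K_\beta$ with $\mu_\beta(F_\beta)\geq1/2$ that is disjoint from the preimages of all $N_{\alpha,\eta}$ with $\alpha,\eta\leq\beta$. Let
\[
K_{\beta+1}=(K_\beta\times\{0\})\cup(F_\beta\times\{1\}).
\]
The measure $\mu_{\beta+1}$ places one half of the restriction of $\mu_\beta$ to $F_\beta$ on $F_\beta\times\{1\}$, and the rest of $\mu_\beta$ on $K_\beta\times\{0\}$.

Let $K=K_{\omega_1}$ and $\mu=\mu_{\omega_1}$. For $\alpha<\beta$ we have
\[
\mu\{x\in K\mid x(\alpha)\neq x(\beta)\}\geq\mu_\beta(F_\beta)/2\geq1/4.
\]
Hence $L_1(\mu)$ has density character exactly $\aleph_1$, and by \ref{L2} it has a band isometric to $L_1(2^{\aleph_1})$. By CH, $|L_1(\mu)|=\aleph_1$.

It remains to count the finite positive Radon measures $\nu$ singular to $\mu$. Given such $\nu$, choose clopen sets $V_n$ with $\mu(V_n)+\nu(K\setminus V_n)<2^{-n}$. Then $N=\bigcap_l\bigcup_{n\geq l}V_n$ is $\mu$-null, and $\nu$ is concentrated on $N$. Each $V_n$ depends on finitely many coordinates, and so $N$ is the preimage of some $N_{\alpha,\eta}$. Let $\gamma=\max(\alpha,\eta)$. If $x\in N$ and $\beta\geq\gamma$, then the restriction of $x$ to $\beta$ is not in $F_\beta$, and hence $x(\beta)=0$. Thus $\nu$ is concentrated on the compact metrizable set
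\[
\{x\in K\mid x(\beta)=0\text{ for all }\beta\geq\gamma\}.
\]
There are $\aleph_1$ such sets, and each of them carries $\fc=\aleph_1$ finite Radon measures.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.criterion}]
Clearly \eqref{Cr.2} implies \eqref{Cr.1}.

Assume \eqref{Cr.1}. By Theorem~\ref{T.spreading}, $X^\cU$ contains $\ell_1$. Since $X^\cU$ is finitely representable in $X$, the spaces $\ell_1^n$ embed into $X$ with uniformly bounded distortion. Taking ultraproducts of these embeddings and using Lemma~\ref{L.embedding}, we see that $L_1(2^\kappa)$ embeds isomorphically into $X^\cU$ for every $\kappa\in\Spec(\cU)$. If $\kappa\neq\aleph_1$, then $\kappa\geq\aleph_2$ by \eqref{eq.spec}. Lemma~\ref{L.Argyros} and \eqref{eq.size} then give $2^\kappa\leq|X^\cU|\leq\lambda$. This proves \eqref{Cr.3}.

Assume \eqref{Cr.3}. For every $\kappa\in\Spec(\cU)$ there is a compact space $K_{(\kappa)}$ of weight at most $\kappa$ such that $C(K_{(\kappa)})^*$ has cardinality at most $\lambda$ and contains $L_1(2^\kappa)$ as a sublattice. Indeed, if $2^\kappa\leq\lambda$, take $\{-1,1\}^\kappa$. Otherwise $\kappa=\aleph_1$, CH holds by \eqref{eq.spec}, and Lemma~\ref{L.Haydon} applies.

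Let $Z$ be the $c_0$-sum that has $\lambda$ summands equal to $C(K_{(\kappa)})$ for each $\kappa\in\Spec(\cU)$. Then $Z^*$ is the $\ell_1$-sum of the duals of these summands. Every principal band of $C(K_{(\kappa)})^*$ has density character at most $\kappa$, because continuous functions are dense in $L_1(\nu)$ for every Radon measure $\nu$. By \ref{L1}, $Z^*$ satisfies the first condition of Lemma~\ref{L.decomposition}, and it satisfies the second by construction. Together with Lemma~\ref{L.ell1}, this gives
\[
Z^*\simeq W(\Spec(\cU),\lambda)\simeq\ell_1(\theta)^\cU.\qedhere
\]
\end{proof}

Recall that $\cU$ is \emph{regular} if there are sets $A_\alpha\in\cU$, for $\alpha\in I$, such that $G_i=\{\alpha\mid i\in A_\alpha\}$ is finite for every $i\in I$.

\begin{corollary}\label{C.ZFC}
The following statements hold in ZFC.
\begin{enumerate}
\item If $\theta\geq2^{2^{|I|}}$, then $\ell_1(\theta)^\cU$ is isomorphic to a dual space.
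\item If $\cU$ is a regular ultrafilter on an uncountable set and $X$ is separable, then $X^\cU$ is isomorphic to a dual space if and only if $X$ is superreflexive.
\end{enumerate}
\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{T.criterion} and \eqref{eq.spec}. For the second, $B\mapsto(B\cap G_i)_i$ is an injection of $\mathcal P(I)$ into $\prod\mathcal P(G_i)/\cU$. Hence $\kappa=2^{|I|}$ belongs to $\Spec(\cU)$. Since $\kappa>\aleph_1$ and $|\bbN^I/\cU|\leq\kappa$, condition \eqref{Cr.3} fails for $\theta=\aleph_0$.
\end{proof}

\section{Ultrapowers of separable spaces}

\subsection{The Tsirelson space}
As usual, $T$ denotes the dual of Tsirelson's original space. It is reflexive and has a normalized $1$-unconditional basis $(e_k)$. By a theorem of Casazza and Odell (see \cite[Chapter~V]{CS}), there is a constant $C$ such that
\begin{equation}\label{eq.Tsirelson}
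\textstyle\sum_{j=1}^n\|x_j\|\leq C\|\sum_{j=1}^nx_j\|
\end{equation}
whenever $x_1,\dots,x_n$ have pairwise disjoint supports included in $[n,\infty)$. In particular, the span of $e_k$, for $n\leq k<2n$, is $C$-isomorphic to $\ell_1^n$ as a lattice, and $T$ is not superreflexive. For the convexifications of $T$, decompositions similar to the following one were used in \cite{JLS}.

\begin{lemma}\label{L.Tsirelson}
If $\cU$ is a nonprincipal ultrafilter on $\bbN$, then $T^\cU\simeq T\oplus\ell_1^\cU$.
\end{lemma}

\begin{proof}
Taking weak limits along $\cU$ defines a projection of $T^\cU$ onto $T$. Its kernel $H$ consists of the classes of sequences that tend to zero coordinatewise along $\cU$, and it is a closed lattice ideal. By Lemma~\ref{L.ell1}, it suffices to prove $H\simeq W(\{\fc\},\fc)$.

Let $u_1,\dots,u_n\in H$ be positive, with positive representatives $(u_{j,i})_i$. Let $v=\sum_ju_j$ and $v_i=\sum_ju_{j,i}$. Fix $m\geq1$, and partition the support of $v_i$ according to the value of the tuple
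\[
q=\big(\lfloor m\,u_{j,i}(k)/v_i(k)\rfloor\big)_{1\leq j\leq n}
\]
at the coordinate $k$. The possible values are among the tuples of nonnegative integers with $\sum_jq_j\leq m$, and so their number is bounded independently of $i$. This splits $v$ into finitely many disjoint positive pieces $v^q\in H$. Deleting a fixed finite set of coordinates from a representative does not change an element of $H$. Hence \eqref{eq.Tsirelson} gives $\sum_q\|v^q\|\leq C\|v\|$. Since $u_j\leq\sum_q(q_j/m)v^q+v/m$, we obtain $\sum_j\|u_j\|\leq(C+n/m)\|v\|$.

Letting $m\to\infty$, we see that \eqref{eq.Tsirelson} holds for all positive vectors in $H$. By the Riesz decomposition property,
\[
\textstyle\|u\|'=\sup\{\sum_{j=1}^n\|u_j\|\mid n\geq1,\ u_j\geq0,\ \sum_{j=1}^nu_j=|u|\}
\]
is therefore an equivalent norm that turns $H$ into an AL-space. Since $|H|=\fc$, the first condition of Lemma~\ref{L.decomposition} holds.

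For $i\geq1$, the span of $e_k$, for $i2^i\leq k<2i2^i$, is $C$-isomorphic as a lattice to the $\ell_1$-sum of $i$ copies of $L_1(\{-1,1\}^i)$. The ultraproduct of these spans is a closed sublattice of $H$. Selecting one of the $i$ summands for every $i$, in all possible ways, yields $\fc$ pairwise disjoint copies of $\prod_\cU L_1(\{-1,1\}^i)$. By Lemma~\ref{L.embedding}, the second condition of Lemma~\ref{L.decomposition} holds as well.
\end{proof}

\subsection{Proof of Theorem~\ref{T.CH}}
For $I=\bbN$ and $\theta=\aleph_0$ we have $\Spec(\cU)=\{\fc\}$ and $\lambda=\fc$. Since $2^\fc>\fc$, condition \eqref{Cr.3} of Theorem~\ref{T.criterion} says that $\fc=\aleph_1$. That theorem therefore gives the equivalence of statements \eqref{CH.1}, \eqref{CH.2}, and \eqref{CH.4} of Theorem~\ref{T.CH}. Since $T$ is reflexive, Lemma~\ref{L.Tsirelson} shows that \eqref{CH.2} implies \eqref{CH.3}. Since $T$ is separable and not superreflexive, \eqref{CH.3} implies \eqref{CH.4}. \qed

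\subsection{Proof of Theorem~\ref{T.Groth}}
A Banach space is \emph{Grothendieck} if every bounded operator from it into $c_0$ is weakly compact. The spaces $\ell_\infty(\Gamma)$ have this property (\cite{Gro}). The space $X$ in Theorem~\ref{T.Groth} contains every $\ell_\infty^n$ isometrically, and so $X^\cU$ is not reflexive. It therefore remains to apply the following with $X_n=\ell_\infty^n$, in which case $G$ is of the form $\ell_\infty(\Gamma)$.

\begin{proposition}\label{P.Groth}
Let $1<p<\infty$ and $X=(\bigoplus_nX_n)_{\ell_p}$. Let $G$ be the $\ell_\infty$-sum, indexed by $I\times\bbN$, whose summand at $(i,n)$ is $X_n$. If $G$ is a Grothendieck space, then so is $X^\cU$.
\end{proposition}

\begin{proof}
Taking the norm in each coordinate defines a map from $X$ into the positive cone of $\ell_p$. Let $N\colon X^\cU\to\ell_p^\cU$ be its ultrapower. This map preserves norms and is convex with respect to the order of the reflexive lattice $\ell_p^\cU$.

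Fix an operator $A\colon X^\cU\to c_0$ and a bounded sequence $(u_k)$ in $X^\cU$. Passing to a subsequence, we may assume that $(Au_k)$ converges coordinatewise to some $a\in\ell_\infty$ and that $(N(u_k))$ converges weakly to some $d$. It suffices to show that $a\in c_0$, since then $(Au_k)$ converges weakly.

By Mazur's theorem there is a convex combination $d_k$ of the vectors $N(u_l)$, for $l\geq k$, such that $\|d_k-d\|\leq2^{-k}$. Let $v_k$ be the same convex combination of the vectors $u_l$, and let $b=d+\sum_k|d_k-d|$. Then $N(v_k)\leq d_k\leq b$ for all $k$, and $(Av_k)$ converges coordinatewise to $a$.

Choose a bounded family $(b_i)$ of positive vectors in $\ell_p$ that represents $b$, and define a bounded operator $R\colon G\to X^\cU$ by
\[
R\big((x_{i,n})_{i,n}\big)=\big((b_i(n)x_{i,n})_n\big)_i.
\]
Every $v\in X^\cU$ with $N(v)\leq b$ lies in the image of the unit ball of $G$. To see this, let $(y_i)$ represent $v$ and put
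\[
x_{i,n}=y_i(n)/\max(b_i(n),\|y_i(n)\|),
\]
with $0/0=0$. Then $\|y_i(n)-b_i(n)x_{i,n}\|=(\|y_i(n)\|-b_i(n))_+$, and therefore $\|v-Rx\|=\|(N(v)-b)_+\|=0$.

Since $AR$ is weakly compact, $(Av_k)$ has a weak cluster point in $c_0$. This point is necessarily $a$.
\end{proof}

\section{Concluding remarks}

The proof of Theorem~\ref{T.spreading} uses no property of $Y$ other than Lemma~\ref{L.saturation}. The theorem therefore holds for every $\aleph_1$-saturated Banach space, and in particular for nonstandard hulls formed in an $\aleph_1$-saturated extension. The summing basis of $c_0$ is spreading and weakly Cauchy, and it does not converge weakly. Thus an $\aleph_1$-saturated space that contains $c_0$ is not complemented in its bidual. Since every infinite-dimensional injective space contains $c_0$, this recovers the result of Henson and Moore quoted in the introduction.

For a nonprincipal ultrafilter on $\bbN$, Theorem~\ref{T.criterion} also locates the size at which examples appear when CH fails. There is none of density character $\theta$ if $\theta^{\aleph_0}<2^\fc$, while $\ell_1(2^\fc)$ is one. In particular, if CH fails then the separable spaces whose ultrapowers are isomorphic to dual spaces are exactly the superreflexive ones.

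Under CH our results do not describe all such spaces. By Corollary~\ref{C.type}, those that are not superreflexive have trivial type. Both of our examples rely on the classification of AL-spaces, and we do not know whether the obvious necessary condition is sufficient.

\begin{question}
Assume CH, let $\cU$ be a nonprincipal ultrafilter on $\bbN$, and let $X$ be a separable Banach space. If $X^\cU$ is complemented in its bidual, is it isomorphic to a dual space?
\end{question}

\end{document}
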